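# RADIAL SYMMETRY OF $p$-HARMONIC MINIMIZERS IN EVERY DIMENSION

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koski and Onninen proved that, between planar annuli and for $1\le p<2$, radial mappings have the least $p$-harmonic energy among homeomorphisms fixed on the outer boundary. They left open for which exponents this holds in space. We show that it holds in every dimension, for every $p\ge1$ and for every pair of annuli, cavitation included. In fact it holds for every convex nondecreasing function of $|Dh|$, and the competitors need not be injective. For general convex isotropic energies, however, radial symmetry fails in each dimension $n\ge3$.

## 1. Introduction

Ball's work on cavitation [2] raised the question of whether a deformation that is optimal among radial mappings is also optimal among all mappings. We study this question for the annuli

$$\mathbb A=A(r,R)=\{x\in\mathbb R^n: r<|x|<R\},\qquad \mathbb A^*=A(r_*,R_*),$$

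where $n\ge2$, $0\le r<R$ and $0\le r_*<R_*$. Cavitation is the case $r=0<r_*$. The energies are

$$\mathbb E_p[h]=\int_{\mathbb A}|Dh|^p\,dx\qquad\text{and, more generally,}\qquad \mathbb E_\Phi[h]=\int_{\mathbb A}\Phi(|Dh|)\,dx,$$

where $|\cdot|$ is the Hilbert–Schmidt norm.

Let $\mathcal H^{1,p}_{\rm Id}$ consist of the orientation preserving $W^{1,p}$-homeomorphisms of $\mathbb A$ onto $\mathbb A^*$ that extend continuously to the outer boundary by $h(x)=\frac{R_*}{R}x$. These mappings may slip along the inner boundary. Let $\mathcal R^{1,p}\subset\mathcal H^{1,p}_{\rm Id}$ be the subclass of radial mappings $H(|x|)\frac{x}{|x|}$. The question is whether

$$\inf_{\mathcal H^{1,p}_{\rm Id}}\mathbb E_p=\inf_{\mathcal R^{1,p}}\mathbb E_p. \tag{1.1}$$

For $n=2,3$ and $p\ge n$ this is known even without the boundary condition [1, 8, 13]. Koski and Onninen [14, Theorem 1.3] proved (1.1) for $n=2$ and $1\le p<2$, and showed that the boundary condition cannot in general be dropped. Their proof rests on an inequality for closed curves whose analogue for surfaces is false. They left open for which $p$ one should expect (1.1) when $n=3$, see [14, §1.3].

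The closest later result concerns $p=2$ and $r=0$. Among mappings of a ball that fix the boundary and omit a smaller concentric ball, the unique minimizer of the Dirichlet energy is radial. This is due to Figalli, Guerra, Kim and Shahgholian for $n\ge7$, and to Deng, Li, Liu and Ma for $3\le n\le6$; see [10] and the references there.

### 1.1. Fixed boundary value problem

No restriction on $n$, $p$ or the annuli is needed.

**Theorem 1.1.** *The equality (1.1) holds for all $n\ge2$, all $1\le p<\infty$ and all annuli $\mathbb A,\mathbb A^*\subset\mathbb R^n$.*

We prove more. Let $\mathcal A$ be the class of all $h\in W^{1,1}(\mathbb A,\mathbb R^n)$ with $r_*\le|h|\le R_*$ almost everywhere whose traces satisfy

$$h(x)=\tfrac{R_*}{R}x\ \text{ for }|x|=R,\qquad |h(x)|=r_*\ \text{ for }|x|=r.$$

The last condition is omitted if $r=0$. This class contains $\mathcal H^{1,p}_{\rm Id}$ and its closure in $W^{1,p}$. Its members need not be continuous or injective.

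**Theorem 1.2.** *Let $n\ge2$ and let $\Phi:[0,\infty)\to[0,\infty)$ be convex and nondecreasing. For all annuli $\mathbb A,\mathbb A^*\subset\mathbb R^n$,*

$$\inf_{\mathcal A}\mathbb E_\Phi=\inf_{\mathcal H^{1,1}_{\rm Id}}\mathbb E_\Phi=\inf_{\mathcal R^{1,1}}\mathbb E_\Phi. \tag{1.2}$$

Theorem 1.1 is the case $\Phi(t)=t^p$. In that case the common value is finite unless $r=0<r_*$ and $p\ge n$.

Next we describe the minimizers, extending [14, Theorem 1.5]. Call $\Phi$ *regular* if

$$\Phi\in C^1[0,\infty)\cap C^2(0,\infty),\qquad \Phi'(0)=0,\qquad \Phi''>0,\qquad \lim_{t\to\infty}\Phi'(t)=\infty.$$

Every power $t^p$ with $p>1$ is regular.

**Theorem 1.3.** *Let $n\ge2$.*

1. *If $\Phi$ is regular and the value (1.2) is finite, then $\mathbb E_\Phi$ has exactly one minimizer $h_\circ$ in $\mathcal A$, and $h_\circ$ is radial. For some $s_0\in[r,R)$ it maps $A(s_0,R)$ diffeomorphically onto $\mathbb A^*$ and sends the rest of $\mathbb A$ into the inner boundary of $\mathbb A^*$.*
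2. *The same holds for $\mathbb E_1$, unless $r>0$ and $R_*>r_*\,\mathsf M_n(R/r)$, where $\mathsf M_n$ is given by (2.6). In that case $\mathbb E_1$ has no minimizer in $\mathcal A$.*

In particular, the theorem of [10] holds for every exponent for which the problem has a competitor.

**Corollary 1.4.** *Let $1\le p<n$, $0<a<1$, and let $B\subset\mathbb R^n$ be the unit ball. Among all $h\in W^{1,p}(B,\mathbb R^n)$ with $|h|\ge a$ and $h(x)=x$ on $\partial B$, the $p$-harmonic energy has a unique minimizer, and it is radial.*

### 1.2. Isotropic energies

One might hope to replace $\Phi(|Dh|)$ by any convex function of $Dh$ that is invariant under rotations. This is not possible.

**Theorem 1.5.** *Let $n\ge3$. There are annuli $\mathbb A,\mathbb A^*$ and a convex function $W:\mathbb R^{n\times n}\to[0,\infty)$, depending only on the singular values, such that*

$$\inf_{\mathcal H^{1,1}_{\rm Id}}\int_{\mathbb A}W(Dh)\,dx<\inf_{\mathcal R^{1,1}}\int_{\mathbb A}W(Dh)\,dx.$$

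### 1.3. The method

When $h_\circ$ is a homeomorphism, convexity alone proves that it is minimal. The difficulty arises when $h_\circ$ collapses part of $\mathbb A$, as it always does in cavitation. We then write $h=\rho u$ with $|u|=1$, and construct a function $G$ and a convex function $\Psi$ such that

$$\Phi(|Dh|)\ge\operatorname{div}\big(G(\rho)u\big)+\Psi\Big(\frac{|Du|}{\sqrt{n-1}}\Big),$$

with equality for $h_\circ$. The first term is a null Lagrangian, used in the spirit of the free Lagrangians of [13]. It remains to show that $x/|x|$ minimizes the integral of the second term.

For powers $\Psi(t)=t^p$ on a ball, this last problem has a long history. We refer to Brezis, Coron and Lieb [6], Lin [16], Coron and Gulliver [7], Hardt, Lin and Wang [11], Hong [12] (see also Bourgoin [4]), and, for all $1<p<n$, Li [15]. Our $\Psi$ is not a power even when $\Phi$ is, and our inner boundary is free. Section 3 therefore gives a full proof of what we need. It uses a nonlinear version of Witten's deformation of $d+d^*$ [21]. Estimating a mapping into a sphere through a solution of a Dirac equation is an idea from scalar curvature geometry, see Llarull [17] and Brendle [5]. The last step is the Modica–Mortola estimate [18].

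## 2. The radial case

Throughout, $m=n-1$, $s=|x|$, $\omega=x/|x|$, $B_t=\{|x|<t\}$ and $B=B_1$. A dot denotes $d/ds$. In Sections 2–4 we rescale so that $R=R_*=1$. This replaces $\Phi(t)$ by a multiple of $\Phi(R_*t/R)$.

In this section $\Phi$ is either regular or equal to $\Phi(t)=t$. To a radial mapping $H(s)\omega$ we attach

$$X=\dot H,\quad Z=\frac Hs,\quad N=\sqrt{X^2+mZ^2},\quad q=\Phi'(N),\quad \alpha=\frac{qX}N,\quad \beta=\frac{qZ}N. \tag{2.1}$$

Thus $N$ is the norm of the differential, and $\alpha^2+m\beta^2=q^2$. The Euler–Lagrange equation is

$$s\dot\alpha=m(\beta-\alpha),\qquad\text{equivalently}\qquad \frac d{ds}(s^m\alpha)=ms^{m-1}\beta. \tag{2.2}$$

We call *exceptional* the case where $\Phi(t)=t$, $r>0$ and $r_*\mathsf M_n(1/r)<1$.

**Lemma 2.1.** *Outside the exceptional case, there are $s_0\in[r,1)$ and an absolutely continuous function $H$ on $[r,1]$ with the following properties.*

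1. *$H=r_*$ on $[r,s_0]$ and $H(1)=1$.*
2. *On $(s_0,1]$, $H$ is a $C^2$ solution of (2.2) with $\dot H>0$. The functions $\alpha,\beta$ extend continuously to $[s_0,1]$.*
3. *If $s_0>r$, then $r_*>0$, $\dot H(s_0)=0$, $\alpha<\beta$, and $q$ is nonincreasing.*

*Proof.* If $r=r_*=0$, take $s_0=0$ and $H(s)=s$. We now exclude this case.

*Case 1. $\Phi$ is regular.* For $(X,Z)\neq(0,0)$,

$$\frac{\partial\alpha}{\partial X}=\Phi''(N)\frac{X^2}{N^2}+\Phi'(N)\frac{mZ^2}{N^3}>0,$$

and $\alpha\to\pm\infty$ as $X\to\pm\infty$. Hence $X$ and $\beta$ are $C^1$ functions of $(\alpha,Z)\ne(0,0)$. Equation (2.2) and the identity $s\dot Z=X-Z$ form an autonomous $C^1$ system in the variable $\log s$.

Put $\vartheta(N)=\Phi'(N)/N$. Then

$$s(\vartheta\dot X+\vartheta'X\dot N)=m\vartheta(Z-X),\qquad sN\dot N=sX\dot X+mZ(X-Z).$$

Eliminating $\dot X$ gives

$$sN\,\frac{\partial\alpha}{\partial X}\,\dot N=-m\vartheta\,(Z-X)^2\le0. \tag{2.3}$$

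Start a solution at $s_0>0$ with $X,Z\ge0$, not both zero. Points with $X=Z$ are equilibria, so the sign of $Z-X$ is preserved. If $X<Z$, then $\alpha$ increases. If $X>Z$, then $Z$ increases. In all cases $X,Z>0$ for $s>s_0$, and the solution stays away from the origin. By (2.3) it is bounded, so it exists for all $s\ge s_0$.

We take $H(s_0)=r_*$ and $\dot H(s_0)=X_0$. The value $H(1)$ depends continuously on $(s_0,X_0)$, and we must make it equal to $1$.

Let $r>0$. If $r_*>0$, move $(s_0,X_0)$ from $(1,0)$ to $(r,0)$ and then along $\{r\}\times[0,\infty)$. At the start of this path $H(1)=r_*<1$. If $r_*=0$, use only $\{r\}\times(0,\infty)$. Then $H(1)\le N(1)\le X_0$, so $H(1)<1$ for small $X_0$. As $X_0\to\infty$, equation (2.2) gives

$$\Phi'(N)\ge\alpha\ge r^m\alpha(r)\to\infty$$

uniformly on $[r,1]$. If $H(1)$ stayed below $1$, we would have $Z\le1/r$, and hence $\dot H\to\infty$ uniformly, a contradiction. So $H(1)=1$ somewhere on the path.

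Let $r=0<r_*$. Take $X_0=0$ and decrease $s_0$ from $1$ to $0$. Here $Z\le N\le\sqrt n\,Z$, so $\beta\ge n^{-1/2}\Phi'(r_*/(2s_0))$ on $[s_0,2s_0]$. For $s_0<1/2$, equation (2.2) gives

$$\Phi'\big(\sqrt n\,H(1)\big)\ge\alpha(1)\ge\alpha(2s_0)\ge\frac{1-2^{-m}}{\sqrt n}\,\Phi'\Big(\frac{r_*}{2s_0}\Big).$$

Thus $H(1)\to\infty$ as $s_0\to0$, and again the value $1$ is attained.

If $s_0>r$, we started with $0=X<Z$. Property (3) then follows from (2.3), since $N=\sqrt m\,r_*/s$ for $s\le s_0$.

*Case 2. $\Phi(t)=t$.* Now $q=1$ and $\beta=\sqrt{(1-\alpha^2)/m}$. Equation (2.2) becomes

$$s\dot\alpha=\sqrt{m(1-\alpha^2)}-m\alpha, \tag{2.4}$$

and the profile with $H(1)=1$ is

$$H(s)=\exp\Big(-\int_s^1\frac{\alpha(t)}{\beta(t)}\frac{dt}t\Big). \tag{2.5}$$

By separation of variables, each initial value $\alpha(s_0)\in[0,1]$ determines a unique solution of (2.4) on $[s_0,\infty)$. It tends monotonically to $n^{-1/2}$, where $\alpha=\beta$. Using the solution with $\alpha(1)=1$, define

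$$\mathsf M_n(\lambda)=\exp\int_1^\lambda\frac{\alpha(t)}{\beta(t)}\frac{dt}t. \tag{2.6}$$

This is finite because $\beta(t)$ is comparable to $\sqrt{t-1}$ near $t=1$.

If $r>0$, move $(s_0,\alpha(s_0))$ from $(1,0)$ to $(r,0)$ and then to $(r,1)$. The number $H(s_0)$ varies continuously from $1$ to $1/\mathsf M_n(1/r)$. Continuity at the endpoint holds because all solutions above $n^{-1/2}$ are translates, in $\log s$, of the one in (2.6). If $r=0$, keep $\alpha(s_0)=0$. Then $H(s_0)\to0$ as $s_0\to0$, because $\alpha/\beta\to1$ as $s/s_0\to\infty$. In both cases $H(s_0)$ takes the value $r_*$. Properties (1)–(3) follow. ∎

From now on $h_\circ=H(s)\omega$ denotes the mapping given by Lemma 2.1. We have

$$\inf_{\mathcal R^{1,1}}\mathbb E_\Phi\le\mathbb E_\Phi[h_\circ]. \tag{2.7}$$

To see this, assume the right side is finite and let $h_1\in\mathcal R^{1,1}$ have an affine profile. Then $\mathbb E_\Phi[h_1]<\infty$. This is clear unless $r=0<r_*$. In that case it holds because the convergence of $\int_0^1\Phi(c/s)s^m\,ds$ does not depend on $c>0$. Now $(1-\varepsilon)h_\circ+\varepsilon h_1\in\mathcal R^{1,1}$, and (2.7) follows by convexity as $\varepsilon\to0$.

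## 3. Mappings into the sphere

For a Sobolev mapping $u$ with values in $\mathbb S^{n-1}$, put

$$Y=\frac{|Du|}{\sqrt m}.$$

For $u=\omega$ we have $Y=1/s$. The range of $Du$ is orthogonal to $u$, so

$$\operatorname{div}u=\langle Du,I-u\otimes u\rangle\le mY, \tag{3.1}$$

with equality only if $Du=Y(I-u\otimes u)$. We shall also use that a bounded $W^{1,1}$ mapping on $B\setminus\{0\}$ belongs to $W^{1,1}(B)$.

**Proposition 3.1.** *Let $0\le r<1$ and $u\in W^{1,1}(A(r,1),\mathbb S^{n-1})$, with $u=\omega$ on $\partial B$. For every convex nondecreasing $\Psi:[0,\infty)\to\mathbb R$,*

$$\int_{A(r,1)}\Psi(Y)\,dx\ge\int_{A(r,1)}\Psi(1/s)\,dx.$$

The proof uses an auxiliary differential form. On the Euclidean exterior algebra $\Lambda=\Lambda^{\rm ev}\oplus\Lambda^{\rm odd}$ of $\mathbb R^n$, define

$$c(v)\psi=v\wedge\psi-\iota_v\psi,\qquad \hat c(v)\psi=v\wedge\psi+\iota_v\psi,$$

where $\iota_v$ is contraction with $v$. Write $c_i=c(e_i)$ and $\hat c_i=\hat c(e_i)$. The $c_i$ are skew-symmetric, the $\hat c_i$ are symmetric, and

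$$c_ic_j+c_jc_i=-2\delta_{ij},\qquad \hat c_i\hat c_j+\hat c_j\hat c_i=2\delta_{ij},\qquad c_i\hat c_j+\hat c_jc_i=0. \tag{3.2}$$

In particular, $c(v)$ and $\hat c(v)$ are isometries when $|v|=1$. Let

$$\mathcal D=d+d^*=\sum_ic_i\partial_i,\qquad \mathcal V=\{\psi\in W^{1,2}(B,\Lambda^{\rm ev}):\ \iota_\omega\psi=0\text{ on }\partial B\}.$$

We need two classical facts from Hodge theory with absolute boundary conditions; see [19, Chapter 2] and [20, Chapter 5, §9].

**(G)** *Gaffney's identity.* For $\psi,\varphi\in\mathcal V$, with components $\psi_\ell,\varphi_\ell$ of degree $\ell$,

$$\int_B\langle\mathcal D\psi,\mathcal D\varphi\rangle=\int_B\langle\nabla\psi,\nabla\varphi\rangle+\sum_\ell\ell\int_{\partial B}\langle\psi_\ell,\varphi_\ell\rangle.$$

**(H)** *The operator $\mathcal D:\mathcal V\to L^2(B,\Lambda^{\rm odd})$ is onto.* This is the Hodge decomposition, since a ball has no cohomology in odd degrees.

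**Lemma 3.2.** *Let $u:B\to\mathbb S^{n-1}$ be measurable and $0<t<1$. Let $\mu:[0,\infty)\to[0,\infty)$ be Lipschitz and vanish on $[1,\infty)$. Then there is $\psi\in\mathcal V$ with*

$$\mathcal D\psi=-\mu(|\psi|)\,\hat c(u)\psi,\qquad \int_B|\psi|^2=|B_t|,\qquad |\psi|\le1. \tag{3.3}$$

*Proof.* Let $\Pi$ be the orthogonal projection of $L^2(B,\Lambda^{\rm ev})$ onto the constant $0$-forms. By (G), these forms are the kernel of $\mathcal D$ in $\mathcal V$. By (H), $\mathcal D$ has a bounded right inverse $T:L^2(B,\Lambda^{\rm odd})\to\mathcal V$ with $\Pi T=0$. On $L^2(B,\Lambda^{\rm ev})$ consider

$$F(\psi)=\psi-\Pi\psi+T\big(\mu(|\psi|)\hat c(u)\psi\big).$$

This map is continuous and odd. By Rellich's theorem it is a compact perturbation of the identity.

Suppose that $F$ has no zero on the sphere $\|\psi\|_2^2=|B_t|$. By Borsuk's theorem [9, §8], its Leray–Schauder degree on the enclosed ball is odd. The range of $F$ then contains a neighborhood of $0$, which is impossible because $\Pi F=0$. So $F$ has a zero $\psi$ on that sphere. It lies in $\mathcal V$ and satisfies the first two conditions in (3.3).

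Put $f=|\psi|$ and apply (G) with $\varphi=(1-1/f)_+\psi\in\mathcal V$. The left side vanishes, since $\mathcal D\psi=0$ a.e. on $\{f>1\}$ and $\nabla\varphi=0$ a.e. on $\{f\le1\}$. The boundary term is nonnegative. On $\{f>1\}$,

$$\langle\nabla\psi,\nabla\varphi\rangle=\Big(1-\frac1f\Big)|\nabla\psi|^2+\frac{|\nabla f|^2}f\ge|\nabla f|^2.$$

Hence $(f-1)_+$ is constant. The constant is zero because $\int_Bf^2<|B|$. ∎

*Proof of Proposition 3.1.* We can write $\Psi(y)=\Psi(0)+\int_{[0,\infty)}(y-k)_+\,d\nu(k)$ with a nonnegative measure $\nu$. It therefore suffices to prove

$$\int_{A(r,1)}(Y-k)_+\ge\int_{A(r,1)}\Big(\frac1s-k\Big)_+\qquad\text{for all }k\ge0. \tag{3.4}$$

By (3.1) and the divergence theorem,

$$m\int_{A(r,1)}Y\ge|\partial B|-|\partial B_r|=m\int_{A(r,1)}\frac1s.$$

This gives (3.4) for $k\le1$. If $kr\ge1$, the right side of (3.4) vanishes. We may thus assume that $k=1/t$ with $r<t<1$.

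*Case 1. $r=0$.* Fix $M>0$ and $0<\theta<1$. Let $\mu$ equal $M$ on $[0,\theta]$, vanish on $[1,\infty)$, and be affine in between. Take $\psi$ from Lemma 3.2, put $f=|\psi|$, and abbreviate $\mu=\mu(f)$. Define a bounded matrix field of class $W^{1,2}$ by

$$\sigma_{ji}=\langle c_i\psi,\hat c_j\psi\rangle.$$

By (3.2) and (3.3),

$$\sum_i\partial_i\sigma_{ji}=2\langle\mathcal D\psi,\hat c_j\psi\rangle=-2\mu f^2u_j.$$

On $\partial B$ we have $u=\omega$ and $\iota_\omega\psi=0$. Hence $u\cdot\sigma\omega=|\omega\wedge\psi|^2=f^2$ there. The divergence theorem, applied to the $W^{1,1}$ vector field $\sigma^{T}u$, yields

$$\int_B\langle\sigma,Du\rangle=2\int_B\mu f^2+\int_{\partial B}f^2.$$

The operator norm of $\sigma$ is at most $f^2$. Since $Du$ has rank at most $m$, the sum of its singular values is at most $\sqrt m\,|Du|=mY$. Therefore

$$m\int_BYf^2\ge2\int_B\mu f^2+\int_{\partial B}f^2. \tag{3.5}$$

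On the other hand, (G) and (3.3) give

$$\int_B|\nabla f|^2\le\int_B|\mathcal D\psi|^2=\int_B\mu^2f^2\le M\int_B\mu f^2.$$

So the function $g=\min\{f,\theta\}^2$ satisfies

$$\int_B|\nabla g|\le\frac1M\int_B|\nabla f|^2+M\int_{\{f<\theta\}}f^2\le2\int_B\mu f^2.$$

We combine this with (3.5) and apply the sharp $L^1$-Sobolev inequality to $g$ extended by zero:

$$m\int_BYf^2\ge\int_B|\nabla g|+\int_{\partial B}g\ge n|B|^{1/n}\,\theta^2\,\big|\{f\ge\theta\}\big|^{m/n}. \tag{3.6}$$

Since $f\le1$, another use of (3.5) shows that

$$\big|\{f\ge\theta\}\big|\ge|B_t|-\int_{\{f<\theta\}}f^2\ge|B_t|-\frac m{2M}\int_BY. \tag{3.7}$$

Finally,

$$\int_B(Y-k)_+\ge\int_B(Y-k)f^2=\int_BYf^2-k|B_t|.$$

Insert (3.6) and (3.7), let $M\to\infty$, and then let $\theta\to1$. We obtain

$$\int_B(Y-k)_+\ge\frac{|\partial B_t|}m-k|B_t|=\int_B\Big(\frac1s-k\Big)_+.$$

*Case 2. $r>0$.* For almost every $\tau$, the restriction of $u$ to $\partial B_\tau$ agrees with the trace, belongs to $W^{1,1}$, and has tangential differential bounded by $|Du|$. Let $E$ be the set of such $\tau\in(r,t)$ for which the mean of $\max\{Y,k\}$ over $\partial B_\tau$ is at most $1/\tau$. Put $\tau_0=\inf E$, with $\tau_0=t$ if $E$ is empty. By the definition of $E$,

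$$\int_{A(r,\tau_0)}(Y-k)_+\ge\int_{A(r,\tau_0)}\Big(\frac1s-k\Big)_+. \tag{3.8}$$

If $E$ is empty, this proves (3.4).

Otherwise take $\tau\in E$. Let $\tilde u=u$ on $A(\tau,1)$ and $\tilde u(s\omega)=u(\tau\omega)$ on $B_\tau$. Then $\tilde u\in W^{1,1}(B,\mathbb S^{n-1})$, and for $s<\tau$,

$$\max\{\tilde Y(s\omega),k\}\le\frac\tau s\max\{Y(\tau\omega),k\}.$$

It follows that $\int_{B_\tau}(\tilde Y-k)_+\le\int_{B_\tau}(1/s-k)_+$. Case 1, applied to $\tilde u$, now gives

$$\int_{A(\tau,1)}(Y-k)_+\ge\int_{A(\tau,1)}\Big(\frac1s-k\Big)_+.$$

Let $\tau\to\tau_0$ within $E$ and add (3.8). ∎

For uniqueness we need the equality case of (3.1).

**Lemma 3.3.** *Let $u$ be as in Proposition 3.1. If $\operatorname{div}u=mY$ almost everywhere, then $u=\omega$.*

*Proof.* Extend $u$ by $\omega$ outside $B$. Then $Du$ is symmetric and positive semidefinite a.e. in $\{|x|>r\}$.

Let $x$ be a Lebesgue point of $u$ at which the unit vector $e=u(x)$ satisfies $e\cdot x\ge0$. On the half-space $\{y:y\cdot x>r|x|\}$ we have $u=\nabla\phi$, where $\phi$ is convex and $1$-Lipschitz. The vector $e$ is a subgradient of $\phi$ at $x$, and the ray $x+\tau e$, $\tau\ge0$, lies in this half-space. Hence $\phi(x+\tau e)=\phi(x)+\tau$. Differentiating at a large $\tau$ gives

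$$e\cdot\frac{x+\tau e}{|x+\tau e|}=1.$$

So $x$ is parallel to $e$, and $e=x/|x|$.

We have shown that the Sobolev function $(u\cdot\omega)_+$ takes only the values $0$ and $1$. The set $\{|x|>r\}$ is connected, so this function equals $1$ almost everywhere. ∎

## 4. Fixed boundary value problem

Until the proof of Theorem 1.2, $\Phi$ is regular or $\Phi(t)=t$. We keep the notation (2.1) for the profile of $h_\circ$. The region where $h_\circ$ is injective is handled by convexity.

**Lemma 4.1.** *For every $h\in\mathcal A$,*

$$\int_{A(s_0,1)}\Phi(|Dh|)\ge\int_{A(s_0,1)}\Phi(|Dh_\circ|),$$

*with equality only if $h=h_\circ$ on $A(s_0,1)$.*

*Proof.* The matrix field

$$\Sigma=\frac qN\,Dh_\circ=\alpha\,\omega\otimes\omega+\beta\,(I-\omega\otimes\omega)$$

is bounded on $A(s_0,1)$. By (2.2), its divergence $(\dot\alpha+m(\alpha-\beta)/s)\,\omega$ vanishes there. Pointwise,

$$\Phi(|Dh|)-\Phi(N)\ge q\,(|Dh|-N)\ge\langle\Sigma,Dh-Dh_\circ\rangle.$$

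Integration by parts gives

$$\int_{A(s_0,1)}\big(\Phi(|Dh|)-\Phi(N)\big)\ge\alpha(s_0)\int_{\partial B_{s_0}}\big(H(s_0)-h\cdot\omega\big). \tag{4.1}$$

The right side is zero if $s_0=0$ or $s_0>r$. If $s_0=r>0$, it is nonnegative because $|h|=r_*$ on $\partial B_r$.

Equality in (4.1) forces $Dh=\lambda Dh_\circ$ for a scalar function $\lambda$. Then $\partial_sh$ is parallel to $\omega$, and the outer boundary values give $h=\rho\,\omega$ with $\rho$ scalar. Comparing differentials, we find $\rho=\lambda H$ and $\partial_s\rho=\lambda\dot H$. So $\rho/H$ is constant on almost every ray, and the constant is $1$. ∎

Now suppose that $s_0>r$. Extend $H$ by $r_*$ to $(0,s_0]$; the function $q$ remains nonincreasing. Define $G\in C^1[r_*,1]\cap C^2(r_*,1]$ by

$$G(1)=\beta(1),\qquad G'(H(s))=\alpha(s)\quad\text{for }s_0\le s\le1.$$

By (2.2), $\alpha$ increases on $[s_0,1]$. Hence $G'\ge0$ and $G\ge\beta(1)-\alpha(1)>0$. For $0<s\le1$ and $y\ge0$, put

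$$w(s)=\beta H-G(H),\qquad \gamma(s)=Nq-\Phi(N),\qquad \Psi(y)=\sup_{0<s\le1}\big[m\,w(s)\,y-\gamma(s)\big].$$

**Lemma 4.2.** *The function $\Psi$ is finite, convex and nondecreasing. If $h\in\mathcal A$, $\rho=|h|$, $u=h/|h|$ and $Y=|Du|/\sqrt m$, then almost everywhere*

$$\Phi(|Dh|)\ge G'(\rho)|\nabla\rho|+m\,G(\rho)\,Y+\Psi(Y). \tag{4.2}$$

*Equality holds for $h=h_\circ$.*

*Proof. The function $\Psi$.* Differentiating $\alpha^2+m\beta^2=q^2$ gives $X\dot\alpha+mZ\dot\beta=N\dot q$. On both sides of $s_0$ we also have $m(\beta-\alpha)X=s\dot\alpha X$. Therefore

$$\dot w=\dot\beta H+(\beta-\alpha)X=\frac sm\,N\dot q\le0,\qquad \dot\gamma=N\dot q=\frac ms\,\dot w. \tag{4.3}$$

Since $w$ is continuous and $w(1)=0$, we have $w\ge0$.

By (4.3), the $s$-derivative of $mw(s)y-\gamma(s)$ is $m\dot w\,(y-1/s)$. So the supremum defining $\Psi(y)$ is attained at $s=\min\{1,1/y\}$. Thus $\Psi$ is finite. It is convex and nondecreasing, being a supremum of nondecreasing affine functions.

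For $h=h_\circ$ we have $Y=1/s$, and the right side of (4.2) equals

$$\alpha X+\frac ms\big(G(H)+w\big)-\gamma=\alpha X+m\beta Z-\gamma=\Phi(N).$$

*The inequality.* Fix $t\in(0,1]$. For a real variable $\rho\in[r_*,1]$, set

$$b(\rho)=\frac{G(\rho)+w(t)}\rho>0,\qquad Q(\rho)=G'(\rho)^2+m\,b(\rho)^2.$$

We claim that

$$Q(\rho)\le Q(H(t))=q(t)^2. \tag{4.4}$$

Write $\rho=H(s)$ with $s_0<s\le1$. By (2.2) and the identity $\alpha/X=\beta/Z$,

$$G'G''=\frac{\alpha\dot\alpha}X=\frac m\rho\,\beta(\beta-\alpha).$$

Also $b'=(\alpha-b)/\rho$ and $\beta-b=(w(s)-w(t))/\rho$. Consequently,

$$\frac12Q'(\rho)=\frac m\rho\big[\beta(\beta-\alpha)-b(b-\alpha)\big]=\frac m{\rho^2}\,\big(w(s)-w(t)\big)\,(\beta-\alpha+b).$$

The last factor is positive and $w$ is nonincreasing. So $Q'\ge0$ for $\rho<H(t)$ and $Q'\le0$ for $\rho>H(t)$. This proves (4.4).

Now $|Dh|^2=|\nabla\rho|^2+m\rho^2Y^2$. The Cauchy–Schwarz inequality, (4.4) and the convexity of $\Phi$ give

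$$G'(\rho)|\nabla\rho|+m\big(G(\rho)+w(t)\big)Y\le q(t)\,|Dh|\le\Phi(|Dh|)+\gamma(t).$$

Subtract $\gamma(t)$ and take the supremum over $t$. ∎

**Proposition 4.3.** *Outside the exceptional case, $\mathbb E_\Phi[h]\ge\mathbb E_\Phi[h_\circ]$ for every $h\in\mathcal A$. If the two energies are equal and finite, then $h=h_\circ$.*

*Proof.* If $s_0=r$, this is Lemma 4.1. Let $s_0>r$ and $\mathbb E_\Phi[h]<\infty$. By (4.2),

$$\Phi(|Dh|)\ge\operatorname{div}\big(G(\rho)u\big)+\Psi(Y)+G(\rho)\,(mY-\operatorname{div}u).$$

The boundary conditions give

$$\int_{\mathbb A}\operatorname{div}\big(G(\rho)u\big)=G(1)|\partial B|-G(r_*)\int_{\partial B_r}u\cdot\omega\ \ge\ G(1)|\partial B|-G(r_*)|\partial B_r|,$$

where the inner terms are absent if $r=0$. Proposition 3.1 gives $\int_{\mathbb A}\Psi(Y)\ge\int_{\mathbb A}\Psi(1/s)$. For $h_\circ$ all three estimates are equalities, and $mY=\operatorname{div}u$. Hence

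$$\mathbb E_\Phi[h]\ge\mathbb E_\Phi[h_\circ]+\int_{\mathbb A}G(\rho)\,(mY-\operatorname{div}u)\,dx. \tag{4.5}$$

The last integrand is nonnegative by (3.1).

If the energies are equal, then Lemma 3.3 shows that $u=\omega$. On $A(r,s_0)$ we then have $|Dh|\ge\sqrt m\,\rho/s\ge|Dh_\circ|$, with strict inequality where $\rho>r_*$. Since $\Phi$ is strictly increasing, this and Lemma 4.1 imply $h=h_\circ$. ∎

*Proof of Theorem 1.2.* Since $\mathcal R^{1,1}\subset\mathcal H^{1,1}_{\rm Id}\subset\mathcal A$, it suffices to show that $\inf_{\mathcal R^{1,1}}\mathbb E_\Phi\le\mathbb E_\Phi[h]$ for each $h\in\mathcal A$. For regular $\Phi$ this follows from Proposition 4.3 and (2.7).

Let $\Phi$ be any convex nondecreasing function and fix $h$. By the de la Vallée Poussin theorem, there is a convex nondecreasing superlinear $\Theta\ge0$ with $\mathbb E_\Theta[h]<\infty$. The even extension of $\Phi+\varepsilon\Theta$ can be approximated from above, uniformly within $\varepsilon$, by a smooth even convex function. To do so, interpolate it linearly at a locally finite symmetric set of nodes and round off the corners. Adding $\varepsilon\sqrt{1+t^2}$, we obtain a regular function $\Phi_\varepsilon\ge\Phi$ with $\mathbb E_{\Phi_\varepsilon}[h]\to\mathbb E_\Phi[h]$ as $\varepsilon\to0$. Thus

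$$\inf_{\mathcal R^{1,1}}\mathbb E_\Phi\le\inf_{\mathcal R^{1,1}}\mathbb E_{\Phi_\varepsilon}\le\mathbb E_{\Phi_\varepsilon}[h]\longrightarrow\mathbb E_\Phi[h].\qquad∎$$

*Proof of Theorem 1.3.* By Proposition 4.3, only the exceptional case remains. Define $H$ by (2.4) and (2.5) with $s_0=r$ and $\alpha(r)=1$, and put $h_\circ=H\omega$. Then $\delta=H(r)-r_*>0$, so $h_\circ\notin\mathcal A$. The proof of (4.1) still applies, and gives

$$\mathbb E_1[h]\ge\mathbb E_1[h_\circ]+\delta\,|\partial B_r|\qquad\text{for }h\in\mathcal A.$$

The profiles $H(s)-\delta\,(1-(s-r)/\varepsilon)_+$ approach this bound as $\varepsilon\to0$. A minimizer would therefore give equality in (4.1). It would then coincide with $h_\circ$, which is impossible. ∎

*Proof of Corollary 1.4.* Take $r=0$ and $r_*=a$. The truncation $\tilde h=h/\max\{1,|h|\}$ belongs to $\mathcal A$ and satisfies $|D\tilde h|\le|Dh|$. So $h_\circ$ is a minimizer, and every minimizer $h$ has $\tilde h=h_\circ$. Since $|h_\circ|<1$ in $B$, this forces $h=h_\circ$. ∎

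## 5. Isotropic energies in space

We now prove Theorem 1.5, so $m\ge2$. Let $\lambda_1,\dots,\lambda_n$ denote the singular values of a matrix $F$, and set

$$W(F)=\sum_{i=1}^ng(\lambda_i),\qquad g(t)=\begin{cases}(1+t^2)/2,&0\le t\le1,\\ t,&t\ge1.\end{cases}$$

Equivalently, $W(F)-n/2$ is the maximum of $\langle S,F\rangle-|S|^2/2$ over matrices $S$ of operator norm at most $1$. Hence $W$ is convex and Lipschitz.

The function $W$ is smooth near matrices with no singular value equal to $1$. At such a matrix $F=\operatorname{diag}(\lambda_i)$, the standard formula for isotropic functions [3] reads

$$\begin{aligned}D^2W(F)[E,E]={}&\sum_ig''(\lambda_i)E_{ii}^2+\sum_{i<j}\frac{g'(\lambda_i)-g'(\lambda_j)}{2(\lambda_i-\lambda_j)}(E_{ij}+E_{ji})^2\\&+\sum_{i<j}\frac{g'(\lambda_i)+g'(\lambda_j)}{2(\lambda_i+\lambda_j)}(E_{ij}-E_{ji})^2.\end{aligned} \tag{5.1}$$

The quotients are understood as limits when a denominator vanishes.

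*The radial minimizer.* Let $R=e^{13}$. Define $H=3$ on $(0,1]$ and $\dot H=1-s^{-m}$ on $[1,R]$. Put

$$\mathbb A=A(0,R),\qquad \mathbb A^*=A(3,H(R)),\qquad h_\circ=H\omega.$$

Since $m\ge2$, we have $H\ge s+1$. Thus $X=\dot H$ and $Z=H/s$ satisfy

$$0\le X<1,\qquad Z\ge1+1/s. \tag{5.2}$$

The stress is $\Sigma=DW(Dh_\circ)=X\,\omega\otimes\omega+I-\omega\otimes\omega$. It is bounded and is continuous across $s=1$. Its divergence is $0$ for $s>1$ and $-m\omega/s$ for $s<1$. Therefore

$$\int_{\mathbb A}\langle\Sigma,D\phi\rangle=\int_B\frac ms\,\omega\cdot\phi \tag{5.3}$$

for every bounded $\phi\in W^{1,1}$ that vanishes on $\partial B_R$. For $h\in\mathcal R^{1,1}$ and $\phi=h-h_\circ$, the right side is nonnegative. By convexity,

$$\inf_{\mathcal R^{1,1}}\int_{\mathbb A}W(Dh)\ge\int_{\mathbb A}W(Dh_\circ). \tag{5.4}$$

*The perturbation.* Let $y\in C_c^\infty(0,R)$ and $\eta\in C_c^\infty(1,R)$. Let $\xi$ be a spherical harmonic, with spherical gradient $\nabla\xi$, normalized by $\int_{\mathbb S^m}|\nabla\xi|^2=1$. Define

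$$h_\varepsilon=(H+\varepsilon\eta\xi)\,u_\varepsilon,\qquad u_\varepsilon=\frac{H\omega+\varepsilon y\nabla\xi}{|H\omega+\varepsilon y\nabla\xi|}.$$

For small $\varepsilon$ we have $h_\varepsilon=h_\circ\circ\Gamma_\varepsilon$, where $\Gamma_\varepsilon=S_\varepsilon u_\varepsilon$. Here $S_\varepsilon=s$ for $s\le1$, and $S_\varepsilon=H^{-1}(H+\varepsilon\eta\xi)$ for $s>1$. The mapping $\Gamma_\varepsilon$ is $C^1$-close to the identity and equals it outside a compact subset of $\mathbb A$. So it is a diffeomorphism of $\mathbb A$.

As in the proof of (2.7), $h_\circ$ is a $W^{1,1}$-limit of radial homeomorphisms. Composing these with $\Gamma_\varepsilon$ shows that $h_\varepsilon$ is a $W^{1,1}$-limit of mappings in $\mathcal H^{1,1}_{\rm Id}$. Since $W$ is Lipschitz, by (5.4) it suffices to show that

$$J(\varepsilon)=\int_{\mathbb A}W(Dh_\varepsilon)<J(0)\qquad\text{for small }\varepsilon\ne0.$$

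*The second variation.* At $\varepsilon=0$ the velocity is $v=\partial_\varepsilon h_\varepsilon=\eta\xi\,\omega+y\nabla\xi$. On $B$ we have $|h_\varepsilon|=3$. Hence $\omega\cdot v=0$ and $\omega\cdot\partial_\varepsilon^2h_\varepsilon|_{\varepsilon=0}=-|v|^2/3$ there. By (5.3), $J'(0)=0$ and

$$J''(0)=\int_{\mathbb A}D^2W(Dh_\circ)[Dv,Dv]-\int_B\frac m{3s}|v|^2.$$

Use an orthonormal frame whose first vector is $\omega$, and put $z=(\eta-y)/s$. The radial entry of $Dv$ is $\dot\eta\xi$, and the two mixed blocks are $\dot y\nabla\xi$ and $z\nabla\xi$. The tangential block $(\eta\xi I+y\nabla^2\xi)/s$ is symmetric. It contributes nothing to (5.1), because $g''(Z)=0$. We obtain

$$\begin{aligned}J''(0)={}&\frac13\int_0^1\big(s^{m+1}\dot y^2-(m-1)s^{m-1}y^2\big)\,ds\\&+\int_1^R\Big[\frac{1-X}{2(Z-X)}(\dot y+z)^2+\frac{1+X}{2(Z+X)}(\dot y-z)^2\Big]s^m\,ds\\&+\Big(\int_{\mathbb S^m}\xi^2\Big)\int_1^R\dot\eta^2s^m\,ds.\end{aligned} \tag{5.5}$$

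Evaluate the first two lines at

$$y=1\ \text{ on }(0,1],\qquad y=1-\frac{\log s}{\log R},\quad \eta=y+s\dot y\ \text{ on }(1,R).$$

On $(1,R)$ we then have $z=\dot y$, and $(1-X)/(Z-X)\le s^{1-m}$ by (5.2). So the sum of these two lines is at most

$$-\frac{m-1}{3m}+2\int_1^Rs\,\dot y^2\,ds\le-\frac16+\frac2{13}<0.$$

Cutting off $y$ at distance $\delta$ from the origin changes this sum by $O(\delta^m)$. The sum is also continuous with respect to $y\in W^{1,2}$ and $\eta\in L^2$. Hence it is negative for some $y\in C_c^\infty(0,R)$ and $\eta\in C_c^\infty(1,R)$. Fix such a pair.

If $\xi$ has degree $\ell$, then $\int_{\mathbb S^m}\xi^2=1/(\ell(\ell+m-1))$. So the last line of (5.5) tends to zero as $\ell\to\infty$, and $J''(0)<0$ for large $\ell$. This proves Theorem 1.5. ∎
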